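\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\divh}{\operatorname{div}_{H}}
\newcommand{\nh}{\nabla_{H}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\LL}{\mathsf L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{Primitive equations with minimal horizontal viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

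\begin{abstract}
We determine which parts of the horizontal viscosity are needed for the local well-posedness of the $3D$ primitive equations in Sobolev spaces. The equations are well-posed on some open set of data if and only if each horizontal velocity component is viscous in at least one direction. This holds without a Rayleigh condition and includes the case of viscosity in a single direction. If one component is inviscid, then generic data have no solution, even with a fixed loss of derivatives. In particular, half the horizontal viscosity is the optimal amount, and no open condition on the data makes the $3D$ hydrostatic Euler equations well-posed.
\end{abstract}

\maketitle

\section{Introduction}

Large scale flows in the ocean and the atmosphere are modelled by the primitive equations. For the horizontal velocity $v=(v_1,v_2)$, the vertical velocity $w$ and the pressure $p$ we write them as
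\begin{equation}\label{eq:pe}
\begin{aligned}
\pa_t v+v\cdot\nh v+w\pa_z v-Av+\nh p&=0,&\qquad \pa_zp&=0,\\
\divh v+\pa_z w&=0,& v(t=0)&=v_0 .
\end{aligned}
\end{equation}
Here $(x,z)\in\Omega=\T^2\times(-h,h)$ with $\T=\R/2\mathbb Z$, and $w(z=\pm h)=0$. The viscosity is
\[
A=\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix},\qquad A_i=\nu_{i1}\pa_1^2+\nu_{i2}\pa_2^2,\qquad \nu_{ij}\ge0 .
\]
We write $\overline v$ for the vertical mean of $v$ and set $\HH^s=\{v\in H^s(\Omega)^2:\divh\overline v=0\}$. All Sobolev indices are integers.

With full viscosity the equations are globally well-posed by the work of Cao and Titi \cite{CT}, and Cao, Li and Titi \cite{CLT} extended this to $A=\Delta_H$. For $A=0$, the hydrostatic Euler equations, analytic data have local solutions \cite{KTVZ}. In Sobolev spaces these equations are ill-posed near certain shear flows, as shown by Renardy \cite{Ren} and by Han-Kwan and Nguyen \cite{HN}, see also \cite{ILT}. In $2D$ the Rayleigh condition $\pa_{zz}v_0\ne0$ restores local well-posedness, by results of Brenier \cite{Bre} and of Masmoudi and Wong \cite{MW}. Still in $2D$, the order of fractional horizontal dissipation needed for well-posedness is now known, see Abdo, Lin and Tan \cite{ALT} and Lin and Tan \cite{LT}.

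Saal \cite{Saal} asked how much anisotropic viscosity the $3D$ equations need, and he found two ways of keeping only two of the four coefficients $\nu_{ij}$. For $A_{\parallel}=\operatorname{diag}(\pa_1^2,\pa_2^2)$ he proved local well-posedness for all $v_0\in\HH^s$, $s\ge3$. His main theorem gives it for $A_\perp=\operatorname{diag}(\pa_2^2,\pa_1^2)$ if in addition $\pa_zv_0\in H^s$ and $\pa_{zz}v_{0i}\neq0$ for $i=1,2$. The other four ways of keeping two coefficients were not treated. It also remained possible that a suitable condition on the data allows one coefficient, or none as in $2D$.

We answer the question for every $A$. Given $s$ and $r$, call $v_0\in\HH^{s+r}$ \emph{regular} if all data in some $\HH^{s+r}$-neighbourhood of $v_0$ have solutions on a common interval $(0,T)$ with a common bound in $L^\infty((0,T),H^s)$.

\begin{theorem}\label{th:main}
Let $r\ge6$ and let $s$ be sufficiently large, depending only on $r$.
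\begin{itemize}
\item[a)] Regular data exist if and only if $A_1\neq0$ and $A_2\neq0$.
\item[b)] All data are regular if and only if $\nu_{11}>0$ and $\nu_{22}>0$.
\end{itemize}
\end{theorem}

Thus one coefficient is never enough, and two are enough exactly when they act on different components. Both directions of a) come from stronger statements. In the positive one, only the components with index in
\[
I=\{i:\nu_{ii}=0\}
\]
are restricted. The number $s_0$ is an absolute constant.

\begin{theorem}\label{th:wp}
Let $A_1\ne0$, $A_2\neq0$ and $\eta>0$. There is $\delta=\delta(A,h,\eta)>0$ such that for all $s\ge3s_0$ and $R>0$ there are $T,C>0$ with the following property. Every $v_0\in\HH^{s+6}$ with $\norm{v_0}_{H^{s+6}}<R$ and
\begin{equation}\label{eq:cond}
|\pa_zv_{0i}|>\eta\ \text{ in }\overline\Omega,\qquad \norm{\pa_{zz}v_{0i}}_{H^{s_0}}<\delta\qquad(i\in I)
\end{equation}
has a unique solution $v\in L^\infty((0,T),\HH^s)$ of \eqref{eq:pe}, and its norm is at most $C$. Two such solutions satisfy
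\[
\norm{v-v'}_{L^\infty((0,T),L^2)}\le C\norm{v_0-v_0'}_{H^9}.
\]
\end{theorem}

For $A_\perp$ this admits profiles whose curvature vanishes or changes sign. For $A=\pa_1^2$ it gives well-posedness with viscosity in one direction only, with no condition on $v_{01}$ beyond its regularity.

\begin{theorem}\label{th:ip}
Let $A_1=0$ or $A_2=0$.
\begin{itemize}
\item[a)] Let $r\ge0$ and $s\ge18r+81$. The set of $v_0\in\HH^{s+r}$ which have a solution in $L^\infty((0,T),\HH^s)$ for some $T>0$ is meagre in $\HH^{s+r}$.
\item[b)] Let $s\ge3$ and $\theta>\frac12$. There is no nonempty open subset of $\HH^s$ whose smooth elements have smooth solutions on a common interval $[0,T]$ with
$\norm{v-v'}_{L^\infty((0,T),H^3)}\le C\norm{v_0-v_0'}_{H^s}^\theta$.
\end{itemize}
\end{theorem}

The results in \cite{Ren,HN,ILT} concern particular spectrally unstable shear flows. Theorem \ref{th:ip} holds near every datum, so for $A=0$ it shows that the theorem of Masmoudi and Wong has no $3D$ analogue on any open set of data. We have not optimized the Sobolev indices, and we do not describe all regular data when $I\neq\emptyset$. In particular, neither \eqref{eq:cond} nor the Rayleigh condition implies the other.

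The proof of Theorem \ref{th:wp} uses that a monotone profile moves vertical frequencies in one direction. A Fourier weight which decreases along this motion produces a damping term, and this term replaces the missing viscosity. Related weights are standard in the stability theory of the Couette flow \cite{BGM,Zil}, and the gain of regularity is akin to the one used by Han-Kwan and Rousset \cite{HR} for Vlasov equations. In the $2D$ theory of long waves the role of monotone profiles goes back to Teshukov \cite{Tes}.

For Theorem \ref{th:ip} we test the equation with oscillating asymptotic solutions, in the tradition of Lax \cite{Lax}. Their horizontal wave vector $k$ satisfies $k\cdot\pa_zv_0=0$ at some point. This choice was used for the $3D$ Prandtl equations by Liu, Wang and Yang \cite{LWY}, building on G\'erard-Varet and Dormy \cite{GD}, where the instability is caused by vertical viscosity. For $A=0$ the mechanism is different. In $2D$ a critical point of the profile moves with the fluid, but in $3D$ the fluid generically crosses it. This produces a growth rate $|k|^{1/3}$, whether or not the profiles are spectrally stable.

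Section 2 contains notations and two basic lemmas. In Section 3 we introduce the weights and estimate a linear equation, and in Section 4 we prove Theorem \ref{th:wp}. Section 5 contains the proofs of Theorems \ref{th:ip} and \ref{th:main}.

\section{Notations and basic lemmas}

We write $\jb{f,g}=\int fg$, $\nabla=(\nh,\pa_z)$, $\tilde v=v-\overline v$ and $w_v=-\int_{-h}^z\divh v$. The orthogonal projection of $L^2$ onto $\HH^0$ is $\PP v=v-\nh\Delta_H^{-1}\divh\overline v$, and it is bounded on every $H^s$. Equation \eqref{eq:pe} is equivalent to
\begin{equation}\label{eq:F}
\pa_tv=F(v):=\PP(Av-v\cdot\nh v-w_v\pa_zv).
\end{equation}
Hence a solution in $L^\infty((0,T),\HH^s)$, $s\geq3$, is Lipschitz continuous in $H^{s-2}$ and continuous in $H^{s-1}$. By the Arzel\`a--Ascoli theorem, a bounded sequence of such solutions has a subsequence converging in $C^0([0,T],H^{s-1})$ to a solution with the same bound. Pressures have mean zero.

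The first lemma is essentially \cite[Theorems 1.2 and 1.3]{Saal}.

\begin{lemma}\label{le:long}
Let $\nu_{11},\nu_{22}>0$. Then smooth data have smooth solutions, which can be continued as long as their $H^4$-norm is bounded, and Theorem \ref{th:wp} holds.
\end{lemma}

\begin{proof}
We have $\norm{w}_{H^s}\le C\norm{\divh v}_{H^s}$, and the viscosity controls $\pa_1v_1$ and $\pa_2v_2$. For $s\ge4$ the usual commutator estimate therefore gives
\[
\tfrac{d}{dt}\norm{v}_{H^s}^2+c\norm{\divh v}_{H^s}^2\le C(1+\norm{v}_{H^4}^2)\norm{v}_{H^s}^2 .
\]
The same holds after projecting \eqref{eq:F} onto finitely many horizontal Fourier modes. The projected system is symmetric hyperbolic in $(t,z)$, with nonlocal terms of order zero, and its matrix vanishes at $z=\pm h$. It is solved by the usual iteration without boundary conditions, and compactness gives existence. For the difference $u$ of two solutions we get $\frac d{dt}\norm u_{L^2}^2+c\norm{\divh u}_{L^2}^2\le C\norm u_{L^2}^2$.
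\end{proof}

The frequency on $\T^2\times\R$ is $\xi=(k,m)$. We put $\jb\xi=(1+|\xi|^2)^{1/2}$ and $n=\jb m$. A \emph{weight} is a positive function $K$ on $\R^3$ with
\[
K(\xi)\le C\jb{\xi-\xi'}^{N_0}K(\xi').
\]
The corresponding Fourier multiplier is also denoted by $K$. On $\T^2\times\R$ let $\norm f_K=\norm{Kf}_{L^2}$, and let $\tn f_K$ be the $L^2$-norm of this quantity over $t\in(0,T)$. For functions on $\Omega$ or $(0,T)\times\Omega$ the same symbols denote the infimum over all extensions in $z$. For all weights below $N_0$ is an absolute constant, and we fix $s_0\ge20$ large compared with it.

\begin{lemma}\label{le:weights}
Let $K$ and $Q$ be weights.
\begin{itemize}
\item[a)] $\norm{cf}_K\lesssim\norm c_{H^{s_0}}\norm f_K$. For a function $g=g(x)$ on $\Omega$, $\norm g_K$ is equivalent to $\norm{K(k,0)\hat g}_{\ell^2}$.
\item[b)] Let $K$ be locally Lipschitz, $Y\in\R^3$ and $(1+|Y\cdot\xi|)|\nabla_\xi\log K|\le Q$. Then on $\T^2\times\R$
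\[
\norm{[K,c]\,Y\cdot\nabla f}_{1/\sqrt Q}\lesssim\norm c_{H^{s_0}}\norm f_{K\sqrt Q}.
\]
If $c=c(x)\in H^{s_0}(\T^2)$, the hypothesis is needed only for $\nabla_k\log K$.
\item[c)] Suppose that
\begin{equation}\label{eq:trace}
\int_\R(nK(k,m))^{-2}\,dm\lesssim K(k,0)^{-2}.
\end{equation}
Then on $\Omega$
\[
\Big\|\int_{-h}^zf\Big\|_{nK}+\norm{\overline f}_{nK}\lesssim\norm f_K,\qquad\norm{\tilde f}_K\lesssim\norm{\pa_zf}_{K/n}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
a) The first claim is Young's inequality for convolutions. For the second, extend $g$ by means of a cutoff in $z$. Conversely, recover $g$ from any extension by integrating against a test function on $(-h,h)$.

b) By the mean value theorem,
\[
|K(\xi)-K(\xi')|\,|Y\cdot\xi'|\lesssim\jb{\xi-\xi'}^{2N_0+2}K(\xi')\sqrt{Q(\xi)Q(\xi')},
\]
and we use Young's inequality again. If $c=c(x)$, only $m=m'$ occurs.

c) Extend $f$. Define a primitive $G$ on $\Omega$ by dividing the part $|m|>1$ of $\hat f$ by $\I m$, and by replacing $e^{\I mz}$ in the part $|m|\le1$ with $(e^{\I mz}-1)/(\I m)$ times a cutoff in $z$. Then $\norm G_{nK}\lesssim\norm f_K$, for every weight $K$. Under \eqref{eq:trace}, the Cauchy--Schwarz inequality and a) give the same bound for the traces $G(\cdot,\pm h)$. This proves the first estimate. For the second, take a primitive $G$ of $\pa_zf$ with $\norm G_K\lesssim\norm{\pa_zf}_{K/n}$ and note that $\tilde f=G-\overline G$.
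\end{proof}

\section{A linear equation with monotone shear}

In Sections 3 and 4 we assume $A_1,A_2\neq0$ and $I\neq\emptyset$. We work with the viscosity $A+\eps\Delta_H$, $0\le\eps\le1$, without changing $I$, and set
\[
d_i=\nu_{i1}k_1^2+\nu_{i2}k_2^2+\eps|k|^2 .
\]
Let $\Lambda\ge1$ and $T\le1/\Lambda$. Constants in $\lesssim$, $O(\cdot)$ and $C$ depend only on $A,h,\eta$. Constants $C_R$ may also depend on $R$ and $s$. None depends on $\eps$ or $\Lambda$.

Fix $\sigma\in\R^2$ with $\sigma_i=\pm1$ for $i\in I$ and $\sigma_i=0$ otherwise. Put
\begin{gather*}
\pa_\sigma=\sigma\cdot\nh,\qquad\kappa=|\sigma\cdot k|,\qquad\mu=m\operatorname{sgn}(\sigma\cdot k),\\
\ell=1+\log\jb\xi,\qquad k_*=\min(|k_1|,|k_2|),
\end{gather*}
with $\operatorname{sgn}0=1$. For each $i$ we can choose
\begin{equation}\label{eq:jl}
\{j,l\}=\{1,2\}\quad\text{with}\quad\nu_{ij}>0,\quad l\in I .
\end{equation}
Indeed, take $l=i$ if $i\in I$, and $j=i$ otherwise. It follows that
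\begin{equation}\label{eq:k}
|k|\lesssim\kappa+\sqrt{d_i},\qquad k_*\lesssim\sqrt{d_i}\qquad(i=1,2).
\end{equation}
Let $\chi$ be smooth with $0\le\chi\le1$, $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty]$. We shall measure $v$ with $M_0$ and $\pa_zv_i$, $i\in I$, with $M_1$, where
\[
M_0=e^{-\Lambda t\ell}\jb\xi^4(1+\mu+n)^{4\chi(n/\kappa)},\qquad M_1=\frac{\varrho}{n}M_0,\qquad\varrho^2=1+\frac{\kappa n}{\kappa+n^2}.
\]
Further, let
\[
\gamma_0=\pa_\mu\log(1+\mu+\jb\mu)=\frac{\mu+n}{n(1+\mu+n)},\qquad\gamma_1=\frac1n .
\]
Then $\frac1{3n^2}\le\gamma_0\le\frac1n$, and $\gamma_0\ge\frac1{2n}$ for $\mu\ge0$. For $a=0,1$ and $i=1,2$ define
\[
Q_{ai}=\Lambda\ell+\kappa\gamma_a+d_i,\qquad N_{ai}=\frac{M_a}{\sqrt{Q_{ai}}},\qquad B=\frac{M_0}{\sqrt{\jb k+n^2}} .
\]

\begin{lemma}\label{le:M}\
\begin{itemize}
\item[a)] $M_a$, $Q_{ai}$, $N_{ai}$ and $B$ are weights, uniformly in $t,\Lambda,\eps$. We have $\jb\xi^3\lesssim M_0\lesssim\jb\xi^8$, and both $M_0$ and $B$ satisfy \eqref{eq:trace}.
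\item[b)] $|\nabla_\xi\log M_a|\lesssim(1+\log n)/n$ and $\kappa|\nabla_k\log M_a|\lesssim\ell$.
\item[c)] The function $\Gamma_a=(\sigma\cdot k)\pa_m\log M_a$ satisfies
\[
\tfrac12\kappa\gamma_a-C\ell\le\Gamma_a\le C(\kappa\gamma_a+\ell),\qquad|\nabla_k\Gamma_a|\lesssim1 .
\]
\item[d)] The following comparisons hold:
\begin{gather}
N_{1i}\lesssim N_{0i}\lesssim\min(nB,\Lambda^{-1/2}M_0),\label{eq:c1}\\
(n+\sqrt{d_i})N_{1i}+k_*N_{0i}\lesssim M_0,\label{eq:c2}\\
|k|B/n\lesssim M_1\sqrt{Q_{1i}}.\label{eq:c3}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
Direct differentiation gives
\[
|n\pa_n\log\varrho|\le\tfrac12,\qquad|\pa_\kappa\log\varrho|\le\min(1/n,1/\kappa).
\]
The derivatives of $\chi(n/\kappa)$ are supported in $\kappa\le n\le2\kappa$. This yields b).

a) Let $K$ be $\varrho$ or $(1+\mu+n)^{4\chi}$. Then $1\le K\lesssim n^4$ and $|\nabla\log K|\lesssim n^{-1/2}$. Hence $K(\xi)\lesssim K(\xi')$ if $|\xi-\xi'|\le\sqrt n/2$, and $K(\xi)\lesssim|\xi-\xi'|^8$ otherwise. So $K$ is a weight. The function $1+\kappa\gamma_0$ is a weight because $\gamma_0\le1$ is a weight in $\mu$, and because $\kappa\lesssim|\xi-\xi'|$ when $\sigma\cdot k$ and $\sigma\cdot k'$ differ in sign. The remaining factors and summands are clear. Finally, \eqref{eq:trace} follows from $M_0(k,m)\gtrsim M_0(k,0)\jb\xi/\jb k$ and
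\[
\int_\R\frac{\jb k+n^2}{n^2}\,\frac{\jb k^2}{\jb\xi^2}\,dm\lesssim\jb k .
\]

c) We have
\[
\Gamma_0=(4-\Lambda t)\frac{\kappa\mu}{\jb\xi^2}+4\chi\kappa\gamma_0+4\chi'\frac\mu n\log(1+\mu+n),\qquad\Gamma_1=\Gamma_0-\vartheta\frac{\kappa\mu}{n^2},
\]
where $\vartheta=1-n\pa_n\log\varrho\in[\frac12,\frac32]$ and $|\kappa\pa_\kappa\vartheta|\lesssim1$. The upper bounds follow. Since $\kappa\gamma_0\le1$ where $\chi\neq1$, we get $\Gamma_0=4\kappa\gamma_0+O(\ell)$. It remains to check that $4\gamma_0-\vartheta\mu/n^2\ge\frac1{2n}$. For $\mu\ge0$ the left side is at least $\frac2n-\frac3{2n}$, and for $\mu\le0$ it is at least $(\frac43+\frac{|\mu|}2)/n^2$.

d) By \eqref{eq:k}, $1+\jb k/n^2\lesssim Q_{0i}$. Together with $\varrho\lesssim n$ and $\gamma_0\le\gamma_1$ this gives \eqref{eq:c1}. For \eqref{eq:c2} use \eqref{eq:k} and $\varrho^2\le1+\kappa/n\le Q_{1i}$. Estimate \eqref{eq:c3} follows from
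\[
\frac{|k|^2}{\jb k+n^2}\lesssim\frac{\kappa^2}{\kappa+n^2}+d_i\le\varrho^2\Big(\frac\kappa n+d_i\Big).\qedhere
\]
\end{proof}

Let $s\ge3s_0$, and let $v$ satisfy $\divh\overline v=0$ and
\begin{equation}\label{eq:boot}
\norm v_{H^{s-2}}<R+1,\qquad\sigma_l\pa_zv_l>\frac\eta2,\qquad\norm{\pa_{zz}v_l}_{H^{s_0}}<2\delta\qquad(l\in I)
\end{equation}
on $[0,T]\times\overline\Omega$. We consider the operators
\[
L_i=\pa_t+v\cdot\nh+w_v\pa_z-A_i-\eps\Delta_H .
\]

\begin{proposition}\label{pr:lin}
Let $\delta$ be small, depending on $A,h,\eta$, and let $\Lambda\ge C_R$. Then for $a=0,1$, $i=1,2$ and $f\in W^{1,\infty}((0,T),H^{s_0}(\Omega))$,
\[
\sup_{t\le T}\norm f_{M_a}+\tn f_{M_a\sqrt{Q_{ai}}}\lesssim\norm{f(0)}_{H^8}+\tn{L_if}_{N_{ai}} .
\]
\end{proposition}

\begin{proof}
We drop the indices of $M,Q,N,\Gamma$. With $j,l$ as in \eqref{eq:jl} we have $v\cdot\nh=\sigma_lv_l\pa_\sigma+b_2\pa_j$, where $b_2=v_j-\sigma_j\sigma_lv_l$. Taylor's formula at $z=0$ gives
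\[
\sigma_lv_l=zg(t,x)+b_0(t,x)+b_1,\qquad g\ge\eta/2,\qquad\norm{b_1}_{H^{s_0}}\lesssim\delta .
\]
We extend $b_1,b_2,w_v$ to $\T^2\times\R$ by a Sobolev extension operator, with support in $|z|<2h$. This defines $L_i$ for all $z$.

First let $f$ be defined on $\T^2\times\R$ and supported in $|z|\le2h$. Put $G=Mf$. This function is real, since $M$ is even. From $\widehat{zf}=\I\pa_m\hat f$ we get
\[
M(zg\,\pa_\sigma f)=g\,\Gamma G+zg\,\pa_\sigma G+[M,g]\pa_\sigma(zf).
\]
Because of the support of $f$, multiplying it by $z$ is bounded in all weighted norms, and $\norm{zG}_{L^2}\lesssim\norm G_{L^2}$.

Now apply $M$ to $L_if$ and test with $G$. After integration by parts, the transport terms acting on $G$ contribute at most $C_R\norm G_{L^2}^2$. The commutators are estimated by Lemma \ref{le:weights} b). By Lemma \ref{le:M},
\[
(1+|k_j|+|m|)|\nabla_\xi\log M|+\kappa|\nabla_k\log M|\lesssim\sqrt{d_i}+\ell\lesssim\Lambda^{-1/2}Q .
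\]
Thus the commutators with $b_2$, $w_v$, $b_0$ and $g$ contribute $C_R\Lambda^{-1/2}\norm G_{\sqrt Q}^2$. Since $\kappa|\nabla_\xi\log M|\lesssim Q$, the commutator with $b_1$ contributes $C\delta\norm G^2_{\sqrt Q}$.

For the main term write $g=\eta/4+g_1^2$ with $g_1>0$. As $\Gamma$ is Lipschitz in $k$, the commutator $[\Gamma,g_1]$ is bounded on $L^2$. Hence
\begin{align*}
\jb{g\Gamma G,G}&\ge\tfrac\eta4\jb{\Gamma G,G}+\jb{\Gamma(g_1G),g_1G}-C_R\norm G_{L^2}^2\\
&\ge\tfrac\eta8\jb{\kappa\gamma_aG,G}-C_R\jb{\ell G,G}.
\end{align*}
The time derivative of $M$ and the viscosity give $\jb{(\Lambda\ell+d_i)G,G}$. Altogether, with $c=\min(1,\eta/8)$,
\[
\tfrac12\tfrac d{dt}\norm G_{L^2}^2+(c-C\delta-C_R\Lambda^{-1/2})\norm G_{\sqrt Q}^2\le\norm{L_if}_N\norm G_{\sqrt Q}.
\]
This proves the estimate on $\T^2\times\R$.

For $f$ on $\Omega$, extend $f(0)$ and $L_if$ with comparable norms and with support in $|z|<2h$, and approximate the extensions by smooth functions in these norms. The solutions of the corresponding linear equations on $\T^2\times\R$ lie in $L^\infty((0,T),H^{s_0})$ and are supported in $|z|\le2h$. By the estimate just proved they form a Cauchy sequence. The approximations also converge in $L^2$, and $w_v(z=\pm h)=0$. So the $L^2(\Omega)$ energy estimate shows that the limit equals $f$ in $\Omega$.
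\end{proof}

\section{Viscosity in both components}

Let $v,v'$ be solutions with viscosity $A+\eps\Delta_H$. We treat two cases together:
\begin{itemize}
\item[(E)] $v$ is smooth and satisfies \eqref{eq:boot}, $v'=0$ and $J=s-3$;
\item[(U)] $v,v'\in L^\infty((0,T),\HH^s)$ both satisfy \eqref{eq:boot}, and $J=0$.
\end{itemize}

\begin{proposition}\label{pr:apriori}
Let $\delta$ be small, depending on $A,h,\eta$, and let $\Lambda\ge C_R$. Then $u=v-v'$ satisfies
\[
\sup_{t\le T}\norm u_{H^{J+3}}\le C_R\norm{u(0)}_{H^{J+9}} .
\]
\end{proposition}

\begin{proof}
Put $E_0=\norm{u(0)}_{H^{J+9}}$ and
\[
X_0=\sum_{|\alpha|\le J}\sum_{i=1,2}\tn{\pa^\alpha u_i}_{M_0\sqrt{Q_{0i}}},\qquad X_1^\alpha=\sum_{i\in I}\tn{\pa^\alpha\pa_zu_i}_{M_1\sqrt{Q_{1i}}},
\]
and $X_1=\sum_{|\alpha|\le J}X_1^\alpha$. These quantities are finite, and
\begin{equation}\label{eq:low}
\tn{\pa^\alpha u}_{M_0}\lesssim\Lambda^{-1/2}X_0\qquad(|\alpha|\le J).
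\end{equation}
A \emph{coefficient} is a function whose norm in $L^\infty((0,T),H^{s_0})$ is at most $C_R$.

\emph{Estimates for the vertical velocity.} Let $|\alpha|\le J$ and $\alpha_3=0$. If $l\notin I$, then $\tn{\pa^\alpha\pa_lu_l}_{M_0}\lesssim X_0$. If $l\in I$, we split $u_l=\overline u_l+\tilde u_l$. The constraint $\divh\overline u=0$ implies $|k_l\hat{\overline u}_l|\le k_*|\hat{\overline u}|$. So \eqref{eq:k}, \eqref{eq:c3} and Lemma \ref{le:weights} c) give
\[
\tn{\pa^\alpha\pa_l\overline u_l}_{M_0}\lesssim X_0,\qquad\tn{\pa^\alpha\pa_l\tilde u_l}_B\lesssim\tn{\pa^\alpha\pa_l\pa_zu_l}_{B/n}\lesssim X_1^\alpha .
\]
Apply Lemma \ref{le:weights} c) to the two parts, with $K=M_0$ and $K=B$, and use \eqref{eq:c1}. For all $i,l$ and every coefficient $c$ we obtain
\begin{equation}\label{eq:key}
\tn{\textstyle\int_{-h}^zc\,\pa^\alpha\pa_lu_l}_{N_{0i}}+\tn{\overline{c\,\pa^\alpha\pa_lu_l}}_{N_{0i}}\lesssim\norm c_{L^\infty H^{s_0}}(X_1^\alpha+\Lambda^{-1/2}X_0).
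\end{equation}
If $|\alpha|<J$, or if $|\alpha|=J$ and $\alpha_3>0$, then $\pa^\alpha w_u$ involves at most $J$ derivatives of $u$ and obeys the bound \eqref{eq:low}. Thus for all $|\alpha|\le J$
\begin{equation}\label{eq:w}
\tn{\pa^\alpha w_u}_{N_{0i}}\lesssim X_1^\alpha+\Lambda^{-1/2}X_0 .
\end{equation}

\emph{Estimates for the pressure.} Let $p$ be the difference of the pressures and $S=\overline{v\otimes v-v'\otimes v'}$. Then
\[
\pa_t\overline u-(A+\eps\Delta_H)\overline u+\nh p=-\divh S .
\]
For $k\ne0$ the components parallel and orthogonal to $k$ give
\begin{gather}
|k||\hat p|\le|k_1\hat S_{11}|+|k_2\hat S_{22}|+k_*\Big(2|\hat S_{12}|+\frac{d_1+d_2}{|k|}|\hat{\overline u}|\Big),\label{eq:p}\\
|(\pa_t+d_*)\hat{\overline u}|\le|k||\hat S|,\qquad d_*=\frac{k_2^2d_1+k_1^2d_2}{|k|^2}.\label{eq:bar}
\end{gather}
We claim that $d_1+d_2\lesssim d_*$. By symmetry let $|k_2|\ge|k_1|$, so that $d_*\ge d_1/2$. If $\nu_{22}=0$, then $d_2\lesssim k_*^2+\eps|k|^2\lesssim d_1$. If $\nu_{22}>0$, then $1\in I$, so $\nu_{12}>0$ and $d_1\gtrsim|k|^2$. This proves the claim.

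The weight $M_0(k,0)$ decreases in $t$. So by Duhamel's formula for \eqref{eq:bar}, the bracket in \eqref{eq:p}, multiplied by $k^\alpha M_0(k,0)$, has $L^2_t\ell^2_k$-norm $\lesssim E_0+\tn{\pa^\alpha S}_{M_0}$. The factor $k_*$ is absorbed by \eqref{eq:c2}.

Since $s\geq 3s_0$, in each product arising from the Leibniz rule in case (E) the factor with fewer derivatives is a coefficient. So in both cases $\pa^\alpha S$ is a sum of terms $\overline{c\,\pa^\beta u}$, and $\pa^\alpha\pa_lS_{ll}$ contains in addition terms $\overline{c\,\pa^\beta\pa_lu_l}$, with $|\beta|\le J$ and $\beta_3=0$. By \eqref{eq:low} and \eqref{eq:key},
\begin{equation}\label{eq:pest}
\tn{\pa^\alpha\nh p}_{N_{0i}}\le C_R(E_0+X_1+\Lambda^{-1/2}X_0).
\end{equation}

\emph{Closing the estimates.} Let $j=3-i$. The vertical derivative of \eqref{eq:pe} is
\[
L_i\pa_zv_i=\pa_jv_j\,\pa_zv_i-\pa_jv_i\,\pa_zv_j .
\]
The absence of $\pa_i$ on the right is the cancellation used in \cite{Saal}. Differentiating in case (E) and subtracting in case (U), we find for $|\alpha|\le J$
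\begin{align*}
L_i\pa^\alpha u_i&=-\pa^\alpha\pa_ip+c\,\pa^\alpha w_u+\mathcal R_0&&(i=1,2),\\
L_i\pa^\alpha\pa_zu_i&=c_\delta\,\pa^\alpha w_u+\mathcal R_1&&(i\in I).
\end{align*}
Here $c$ is a coefficient, and $c_\delta$ is $-\pa_{zz}v_i$, $-\pa_{zz}v_i'$ or $0$, so $\norm{c_\delta}_{H^{s_0}}\le2\delta$. The remainder $\mathcal R_0$ is a sum of coefficients times $\pa^\beta u$ with $|\beta|\le J$, or times $\pa^\beta w_u$ with $|\beta|<J$. In $\mathcal R_1$ the factors $\pa_z\pa^\beta u$ and $\pa_j\pa^\beta u$, $|\beta|\le J$, occur as well. For $i\in I$ we have $|k_j|\lesssim\sqrt{d_i}$. So \eqref{eq:c1}, \eqref{eq:c2} and \eqref{eq:low} give $\tn{\mathcal R_a}_{N_{ai}}\le C_R\Lambda^{-1/2}X_0$.

Proposition \ref{pr:lin}, \eqref{eq:w} and \eqref{eq:pest} now yield
\begin{align*}
X_1^\alpha&\le C\delta X_1^\alpha+C_R(E_0+\Lambda^{-1/2}X_0),\\
\sup_{t\le T}\norm u_{H^{J+3}}+X_0&\le C_R(E_0+X_1+\Lambda^{-1/2}X_0).
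\end{align*}
Choose $\delta$ with $C\delta\le\frac12$, and then $\Lambda$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
By Lemma \ref{le:long} we may assume $I\ne\emptyset$. For $i\in I$ let $\sigma_i$ be the sign of $\pa_zv_{0i}$. First let $v_0$ be smooth and $\eps>0$, and let $v$ be the solution from Lemma \ref{le:long}. There is $\delta'>0$, independent of $v_0$ and $\eps$, such that \eqref{eq:boot} holds as long as $\norm{v(t)-v_0}_{H^{s-2}}\le\delta'$. On such an interval, with $t\le1/\Lambda$, case (E) gives $\norm v_{H^s}\le C_R$, and hence $\norm{\pa_tv}_{H^{s-2}}\le C_R$. So the solution exists and satisfies these bounds up to $T=\min(1/\Lambda,\delta'/(2C_R))$. Letting $\eps\to0$ and approximating general data by smooth ones, we obtain a solution which satisfies \eqref{eq:boot}.

Case (U) gives the Lipschitz estimate. If another solution in $L^\infty((0,T),\HH^s)$ agrees with $v$ up to a time $t_0<T$, then by continuity it satisfies \eqref{eq:boot} slightly beyond $t_0$. Case (U), started at $t_0$, shows that the two still agree there. This proves uniqueness.
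\end{proof}

\section{An inviscid component}

\subsection{A criterion for ill-posedness}
Differentiating \eqref{eq:F} in time gives $\pa_t^jv=F_j(v)$ with continuous polynomial maps $F_j:\HH^{s+2j}\to\HH^s$, $s\ge3$. Let $V_0\in\HH^0$ be smooth. By Borel's lemma there is a smooth $V$ with $\divh\overline V=0$ and $\pa_t^jV(0)=F_j(V_0)$ for all $j$. With $D=\pa_t+V\cdot\nh+w_V\pa_z$ and a smooth $P(t,x)$ we then have
\[
DV-AV+\nh P=E,
\]
where $E$ vanishes to infinite order at $t=0$. We call such a $V$ a \emph{formal solution}. Every smooth solution is one. For $\phi=(\phi_1,\phi_2)$ put
\[
\mathcal M\phi=(D\phi+A\phi,\,0)-\phi_1\nabla V_1-\phi_2\nabla V_2 .
\]
In this section constants may depend on everything except the large parameter $\lambda$ and the point $(t,x,z)$.

\begin{definition}\label{de:unst}
A formal solution $V$ is \emph{unstable} if for every $N$ and all large $\lambda\in\pi\N$ there are smooth complex functions $\phi=e^{\I\lambda\Phi}a$ and $q$, vanishing for $t\ge\lambda^{-1/9}$, with the following properties.
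\begin{itemize}
\item[(i)] On the support of $a$ the phase $\Phi$ is real, $|\nh\Phi|\gtrsim1$, and $|\nabla^\alpha\Phi|\lesssim1$ for $\alpha\neq0$. Moreover $|\nabla^\alpha a|\lesssim\lambda^{|\alpha|/2}$ for all $\alpha$, and $\norm{a(0)}_{L^2}\gtrsim\lambda^{-1}$.
\item[(ii)] $\norm{\mathcal M\phi+\nabla q}_{L^2}+\norm{\divh\overline\phi}_{L^2}\lesssim\lambda^{-N}$ for all $t\geq0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{le:crit}
Let $V$ be unstable and $V_0=V(0)$.
\begin{itemize}
\item[a)] If $r\ge0$ and $s\ge18r+81$, then $V_0$ is not regular.
\item[b)] Let $s\ge3$, $\theta>\frac12$ and $C,T>0$. There are smooth data $v_0$, arbitrarily close to $V_0$ in $\HH^s$, which have no solution with $\norm{v-V}_{L^\infty((0,T),H^3)}\le C\norm{v_0-V_0}_{H^s}^\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N\ge2$. By (i) and (ii), $\norm{\PP\phi(0)}_{L^2}\gtrsim\lambda^{-1}$. Multiplying $\phi$ and $q$ by $\I$ if necessary, we have the same bound for the real part. For $K>0$ set $u_0=\lambda^{-K}\re\PP\phi(0)$. Then
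\[
\norm{u_0}_{H^j}\lesssim\lambda^{j-K},\qquad|\jb{u_0,\phi(0)}|\gtrsim\lambda^{-K-2}.
\]
Suppose that the data $V_0+u_0$ have solutions $(v,p)$ on a common interval, bounded in $L^\infty H^\varsigma$ for some $\varsigma\ge3$. Put $u=v-V$. The field $(u,w_u)$ is divergence free and tangent to the boundary, hence orthogonal to $\nabla q$. Therefore
\begin{align*}
\tfrac d{dt}\jb{u,\phi}={}&\jb{(u,w_u),\mathcal M\phi+\nabla q}+\jb{p-P,\divh\overline\phi}\\
&-\jb{u\cdot\nh u+w_u\pa_zu+E,\phi}.
\end{align*}
By (i) and nonstationary phase, the horizontal Fourier coefficients of $\phi$ with $|k|\le c\lambda$ are $O(\lambda^{-\infty})$. Hence $|\jb{f,\phi}|\lesssim\lambda^{1-\varsigma}\norm f_{H^{\varsigma-1}}$. The tame product estimate and integration in time give
\begin{equation}\label{eq:test}
\lambda^{-K-2}\lesssim\lambda^{-N}+\lambda^{1-\varsigma}\sup_{t\le\lambda^{-1/9}}\norm u_{H^3}\norm u_{H^\varsigma}.
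\end{equation}
We always take $N>K+2$.

a) Suppose that $V_0$ is regular. Take $\varsigma=s$, $K=s+r+1$ and $J=9r+37$, so that $s\ge2J+7$. Taylor's formula in time and the identities $\pa_t^jv=F_j(v)$ give $\norm{u(t)}_{H^3}\lesssim\norm{u_0}_{H^{2J+3}}+t^J$. Then \eqref{eq:test} becomes
\[
\lambda^{-r-4}\lesssim\lambda^{2J+2-s-r}+\lambda^{-J/9},
\]
which is false for large $\lambda$.

b) Otherwise \eqref{eq:test} with $\varsigma=3$ gives $\lambda^{-K}\lesssim\lambda^{2\theta(s-K)}$ for every $K>s$. This is false for large $K$.
\end{proof}

\subsection{Exactly one viscous component}

\begin{proposition}\label{pr:one}
Let $A_1\ne0$ and $A_2=0$. If $\pa_zV_{01}\,\pa_zV_{02}\neq0$ at some point $(x_0,z_0)\in\Omega$, then every formal solution with datum $V_0$ is unstable.
\end{proposition}

\begin{proof}
Choose $k\neq0$ orthogonal to $\pa_zV_0(x_0,z_0)$. Then $k_1k_2\ne0$, so $d(k):=\nu_{11}k_1^2+\nu_{12}k_2^2>0$. Let $\eps=\lambda^{-1/9}$ and solve, near $(x_0,z_0)$,
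\[
D\Phi=0,\qquad\Phi(0)=k\cdot(x-x_0)\pm\eps^2(z-z_0),
\]
where $\pm$ is the sign of $k_2\pa_zV_{02}(x_0,z_0)$. We work on the tube formed, for $0\le t\le c\eps$, by the trajectories of $D$ which start in the ball of radius $\eps$ around $(x_0,z_0)$. There $\nabla\Phi=(k,0)+O(\eps)$, and so
\[
D\pa_z\Phi=-\pa_zV\cdot\nh\Phi-\pa_zw_V\,\pa_z\Phi=O(\eps),
\]
uniformly in $c\le1$. For small fixed $c$ it follows that $\eps^2/2\le\pm\pa_z\Phi\le2\eps^2$. Hence the solution of
\[
D\psi=\frac{\pa_2\Phi\,\pa_zV_2}{\pa_z\Phi}-\pa_2V_2,\qquad\psi(0)=0,
\]
satisfies $\psi\gtrsim t/\eps^2$.

For $\phi=e^{\I\lambda\Phi}a$ and $q=(\I\lambda)^{-1}e^{\I\lambda\Phi}b$, the equation $\mathcal M\phi+\nabla q=0$ reads
\begin{align}
\lambda^2d(\nh\Phi)a_1&=\lambda\mathcal Ta_1+(A_1+D)a_1-\pa_1V\cdot a+b\,\pa_1\Phi-\I\lambda^{-1}\pa_1b,\label{eq:w1}\\
Da_2&=\pa_2V\cdot a-b\,\pa_2\Phi+\I\lambda^{-1}\pa_2b,\label{eq:w2}\\
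b\,\pa_z\Phi&=\pa_zV\cdot a+\I\lambda^{-1}\pa_zb.\label{eq:w3}
\end{align}
Here $\mathcal T$ is a first order operator whose coefficients are bounded with all derivatives. Insert $a=\sum_j\lambda^{-j}a^j$ and $b=\sum_j\lambda^{-j}b^j$. Equation \eqref{eq:w1} expresses $a_1^j$ by earlier terms, with $a_1^0=0$. Equation \eqref{eq:w3} expresses $b^j$ by $a^j$ and $b^{j-1}$. Then \eqref{eq:w2} becomes
\[
e^{-\psi}D(e^\psi a_2^j)=\pa_2V_1\,a_1^j+\I\pa_2b^{j-1}-\frac{\pa_2\Phi}{\pa_z\Phi}\big(\pa_zV_1\,a_1^j+\I\pa_zb^{j-1}\big).
\]
Let $a_2^0(0)$ be a bump function of height one, rescaled to the ball, and let $a_2^j(0)=0$ for $j\ge1$. All terms are then supported in the tube.

Let $\mathcal S^p$ be the class of functions with $|\pa_{t,x,z}^\alpha f|\lesssim\eps^{-p-2|\alpha|}$ for all $\alpha$. It is preserved by integration along $D$, and $1/\pa_z\Phi$ and $\psi$ lie in $\mathcal S^2$. So a derivative maps $e^{-\psi}\mathcal S^p$ to $e^{-\psi}\mathcal S^{p+4}$. By induction,
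\[
a_1^j\in e^{-\psi}\mathcal S^{8j-4},\qquad a_2^j\in e^{-\psi}\mathcal S^{8j},\qquad b^j\in e^{-\psi}\mathcal S^{8j+2}.
\]
Since $\lambda=\eps^{-9}$, truncation at $j=j_0$ leaves an error $O(\eps^{j_0-C})$ with $C$ independent of $j_0$. Multiply $\phi$ and $q$ by $\chi(2t/(c\eps))$. This adds an error $O(\eps^\infty)$, because $\psi\gtrsim1/\eps$ where the cutoff varies. Each integration by parts with $(\I\lambda\pa_z\Phi)^{-1}\pa_z$ gains a factor $\lambda^{-1}\eps^{-6}=\eps^3$, so $\divh\overline\phi=O(\eps^\infty)$. This proves (ii). Finally, $|\nabla^\alpha a|\lesssim\eps^{-4|\alpha|}$ and $\norm{a(0)}_{L^2}\gtrsim\eps^{3/2}$, which gives (i).
\end{proof}

\subsection{No viscosity}

\begin{proposition}\label{pr:euler}
Let $A=0$. Suppose that for some $k\in\R^2$ and $(x_0,z_0)\in\Omega$ the function $k\cdot V_0(x_0,\cdot)$ attains its minimum over $[-h,h]$ only at $z_0$, and that
\begin{equation}\label{eq:generic}
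k\cdot\pa_{zz}V_0>0,\qquad k\cdot\big((\pa_zV_0\cdot\nh)V_0\big)\ne0\qquad\text{at }(x_0,z_0).
\end{equation}
Then every formal solution with datum $V_0$ is unstable.
\end{proposition}

The growth rate comes from the following lemma.

\begin{lemma}\label{le:zero}
The function
\[
\mathcal F(\mu)=\int_0^\infty\tau^{1/2}e^{-\mu\tau+\I\tau^3/12}\,d\tau
\]
has a simple zero $\mu_0$ with $\re\mu_0>0$.
\end{lemma}

\begin{proof}
Let $\omega\in\frac{3\pi}2\N$ be large, $|\zeta|\le1$ and $Z=\frac12\log(4\omega)+\zeta$. For $\mu=\I\omega^{2/3}+Z\omega^{-1/3}$, rescaling $\tau$ gives
\[
\omega^{-1/2}\mathcal F(\mu)=\int_0^\infty\tau^{1/2}e^{-Z\tau}e^{\I\omega(\tau^3/12-\tau)}\,d\tau .
\]
We apply the method of stationary phase. The leading terms from the endpoint $\tau=0$ and from the critical point $\tau=2$ are
\[
\Gamma(\tfrac32)(\I\omega)^{-3/2}\qquad\text{and}\qquad2\sqrt{\pi/\omega}\;e^{\I\pi/4-4\I\omega/3-2Z}.
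\]
Both have size $\omega^{-3/2}$. The $j$-th derivative of $e^{-Z\tau}$ is $O(|e^{-Z\tau}|\log^j\omega)$. So the further terms of both expansions are smaller by a factor $O(\omega^{-1}\log^2\omega)$, and after sufficiently many terms the remainders are $O(\omega^{-2})$. Hence
\[
\omega\mathcal F(\mu)\to\tfrac{\sqrt\pi}2e^{\I\pi/4}(e^{-2\zeta}-1)
\]
uniformly for $|\zeta|\le1$. The claim follows from Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:euler}]
\emph{Reduction to a second order equation.} It suffices to find $\phi$ as in (i) and $\Pi=\Pi(t,x)$, both vanishing for $t\ge\lambda^{-1/9}$, with
\begin{equation}\label{eq:second}
D^2\phi+(\nh^2P)\phi-\nh\Pi=O(\lambda^{-N}),\qquad\divh\overline\phi=O(\lambda^{-N}).
\end{equation}
This is the classical equation for the Lagrangian displacement. To see that it suffices, let $U=(V,w_V)$ and $(\mathcal Df)_j=Df_j+\pa_jU\cdot f$ for $f=(f_1,f_2,f_3)$. Then $\mathcal D\nabla=\nabla D$. Let $q$ solve $Dq=-\Pi$ with $q=0$ for $t\ge\lambda^{-1/9}$. Since $\mathcal M\phi=\sum_i(D\phi_i\,\nabla x_i-\phi_i\nabla V_i)$ and $Dx_i=V_i$, we get
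\[
\mathcal D(\mathcal M\phi+\nabla q)=\big(D^2\phi+(\nh^2P)\phi-\nh\Pi,\,0\big)-\sum_i\phi_i\nabla E_i=O(\lambda^{-N}).
\]
Integrating this transport equation backwards in time gives (ii).

\emph{The phases.} From now on $(t,x)$ lies in a small neighbourhood of $(0,x_0)$, independent of $\lambda$, and $z\in[-h,h]$. For $k'$ near $k$, the minimum $H(t,x,k')=\min_zk'\cdot V(t,x,z)$ is attained at a single nondegenerate interior point, so $H$ is smooth. Solve
\[
\pa_t\Phi+H(t,x,\nh\Phi)=0,\qquad\Phi(0)=k\cdot(x-x_0),
\]
and let $z_c(t,x)$ be the minimum point for $k'=\nh\Phi$. Then
\[
D\Phi=y^2,
\]
where $y$ is $z-z_c$ times a smooth positive function. Put $\beta=Dy$. An index $c$ denotes evaluation at $z=z_c$, and $D_c=\pa_t+V_c\cdot\nh$.

Apply $D$ to the identity $2y\,\pa_zy=\nh\Phi\cdot\pa_zV$. At $(0,x_0,z_0)$ we have $y=0$, $k\cdot\pa_zV=0$ and
\[
D\pa_j\Phi=-k\cdot\pa_jV,\qquad D\pa_zV=-(\pa_zV\cdot\nh)V-\pa_zw_V\,\pa_zV .
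\]
At this point we therefore obtain
\[
\beta\,\pa_zy=-k\cdot\big((\pa_zV_0\cdot\nh)V_0\big)\ne0 .
\]
So $\beta_c\ne0$ in our neighbourhood. Define the complex function $\psi(t,x)$ and the function $\mu(t,x,z)$ by
\[
D_c\psi=-\mu_0|\beta_c|^{2/3},\qquad\psi(0)=0,\qquad\mu=-D\psi .
\]
Then $\mu_c=\mu_0|\beta_c|^{2/3}$, and $\mu=\mu_c$ for $t=0$. After shrinking the neighbourhood we have $\re\mu\gtrsim1$ for all $z$, and $-\re\psi\gtrsim t$.

Let $\eps=\lambda^{-1/3}$ and $\Theta=\I\eps^{-3}\Phi+\eps^{-1}\psi$. For a function $f(t,x,z,Y)$, evaluated at $Y=y/\eps$,
\begin{equation}\label{eq:conj}
\eps D(e^\Theta f)=e^\Theta(\LL+\eps D)f,\qquad\LL=\beta\pa_Y+\I Y^2-\mu .
\end{equation}
On the right, $D$ acts at fixed $Y$.

\emph{The operator $\LL$.} For $p\in\mathbb Z$ let $\Sigma^p$ be the class of smooth $f(t,x,z,Y)$ with an expansion $f\sim\sum_{j\le p}f_j(t,x,z)Y^j$ as $|Y|\to\infty$. The expansion is required to be the same for both signs of $Y$, and it may be differentiated in all variables. The operator $\LL$ generates
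\[
e^{\tau\LL}f=\exp\Big(-\mu\tau+\I\tau\big(Y+\tfrac{\beta\tau}2\big)^2+\tfrac{\I\beta^2\tau^3}{12}\Big)f(t,x,z,Y+\beta\tau).
\]
We claim that $\LL:\Sigma^{p-2}\to\Sigma^p$ is bijective. If $\LL f=0$, then $f=e^{\tau\LL}f\to0$ as $\tau\to\infty$. To solve $\LL f=g$, first solve in powers of $Y^{-1}$, using the leading term $\I Y^2$, and apply Borel's lemma. The remainder is a Schwartz function of $Y$. Since $\re\mu\gtrsim1$, the inverse $-\int_0^\infty e^{\tau\LL}d\tau$ preserves Schwartz functions depending smoothly on $(t,x,z)$. This proves the claim.

In particular, $\LL^{-2}1=\int_0^\infty\tau e^{\tau\LL}1\,d\tau$ belongs to $\Sigma^{-4}$. Integrals of $e^{\I\tau Y^2}$ over bounded intervals are uniformly $O(\tau^{-1/2})$. So Fresnel's formula and dominated convergence give, for $\beta\neq0$,
\[
\int_\R\LL^{-2}1\,dY=\sqrt\pi\,e^{\I\pi/4}|\beta|^{-1}\mathcal F\big(\mu|\beta|^{-2/3}\big).
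\]
As $\pa_\mu\LL^{-2}=2\LL^{-3}$, Lemma \ref{le:zero} shows that
\begin{equation}\label{eq:disp}
\int_\R\LL^{-2}1\,dY=0,\qquad\int_\R\LL^{-3}1\,dY\neq0\qquad\text{at }z=z_c .
\end{equation}

\emph{Vertical integrals.} For $f\in\Sigma^{-2}$ we claim that
\begin{equation}\label{eq:int}
\frac1\eps\int_{-h}^hf(t,x,z,y/\eps)\,dz
\end{equation}
is smooth in $(t,x,\eps)$ up to $\eps=0$, with value $(\pa_zy)_c^{-1}\int_\R f_c\,dY$ at $\eps=0$.

If $f$ vanishes near $z=z_c$, the integrand is smooth in $\eps\geq0$ and $O(\eps^2)$, so the claim is clear. Near $z_c$ we use $y$ as variable of integration. It remains to consider $\eps^{-1}\int g(y,y/\eps)\,dy$, where $g\in\Sigma^{-2}$ has compact support in $y$. For any $J$ write
\[
g=\sum_{j=2}^Jg_j(y)(Y+\I)^{-j}+g_*,\qquad g_*\in\Sigma^{-J-1}.
\]
The last term contributes $\int g_*(\eps Y,Y)\,dY$, which is of class $C^{J-1}$. The others contribute $\eps^{j-1}\int g_j(y)(y+\I\eps)^{-j}dy$. These integrals are smooth up to $\eps=0$, since integration by parts turns each derivative into the integral of a test function against $\log(y+\I\eps)$. The value at $\eps=0$ follows by dominated convergence.

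\emph{The amplitudes.} We look for $\phi=e^\Theta f(t,x,z,y/\eps)$ and $\Pi=-\I\eps e^\Theta b(t,x)$. Put $G=\nh\Phi-\I\eps^2\nh\psi-\I\eps^3\nh$. By \eqref{eq:conj}, the equations \eqref{eq:second} without errors become
\begin{equation}\label{eq:formal}
(\LL+\eps D)^2f+\eps^2(\nh^2P)f=Gb,\qquad G\cdot\frac1\eps\int_{-h}^hf(t,x,z,y/\eps)\,dz=0 .
\end{equation}
We solve them in formal power series in $\eps$. Inverting $\LL^2$ at each order, we get from the first equation $f=\sum_j\eps^j\mathcal A_jb$. Here the $\mathcal A_j$ are differential operators in $(t,x)$ with coefficients in $\Sigma^{-4}$, and for some $g\in\Sigma^{-4}$
\begin{align*}
\mathcal A_0b&=b\,\nh\Phi\,\LL^{-2}1,\\
\mathcal A_1b&=-\LL^{-2}(\LL D+D\LL)\mathcal A_0b=-2(Db)\nh\Phi\,\LL^{-3}1+gb .
\end{align*}
By Taylor expansion of \eqref{eq:int}, the second equation in \eqref{eq:formal} takes the form $\sum_j\eps^j\mathcal B_jb=0$, with differential operators $\mathcal B_j$ in $(t,x)$ with smooth coefficients. By \eqref{eq:disp} we have $\mathcal B_0=0$ and
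\[
\mathcal B_1=c_1D_c+c_0,\qquad c_1=-\frac{2|\nh\Phi|^2}{(\pa_zy)_c}\int_\R(\LL^{-3}1)_c\,dY\ne0 .
\]
So $b=\sum_j\eps^jb_j$ is determined by the transport equations
\[
\mathcal B_1b_j=-\sum_{l=2}^{j+1}\mathcal B_lb_{j+1-l}
\]
along the real vector field $D_c$. Let $b_0(0)$ be a bump function near $x_0$, and let $b_j(0)=0$ for $j\ge1$. All terms are supported in the flow-out of the support of $b_0(0)$, so they extend by zero to $\Omega$ for small $t$.

Truncating both series at order $j_0$ leaves errors $O(\eps^{j_0-C})$ in \eqref{eq:second}, with $C$ independent of $j_0$. Multiply $\phi$ and $\Pi$ by $\chi(2\lambda^{1/9}t)$. This adds $O(\lambda^{-\infty})$, because $-\re\psi/\eps\gtrsim\lambda^{2/9}$ where the cutoff varies. The amplitude $a=\chi e^{\psi/\eps}f$ satisfies $|\nabla^\alpha a|\lesssim\eps^{-|\alpha|}$. At $t=0$ its leading term has $L^2$-norm of order $\eps^{1/2}$, and the other terms are $O(\eps)$. Hence (i) holds.
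\end{proof}

\subsection{Proofs of Theorems \ref{th:ip} and \ref{th:main}}

\begin{proof}[Proof of Theorem \ref{th:ip}]
By symmetry let $A_2=0$. We first show that the smooth data covered by Proposition \ref{pr:one} or \ref{pr:euler} are dense in every $\HH^s$. For $A_1\ne0$ it suffices to add a small multiple of $(z,z)$ to a smooth datum.

Let $A=0$, let $V_0$ be smooth and fix $x_0$. Choose $k\ne0$ orthogonal to $V_0(x_0,h)-V_0(x_0,-h)$. After replacing $k$ by $-k$ if necessary, $k\cdot V_0(x_0,\cdot)$ attains its minimum at an interior point $z_0$. We make three arbitrarily small changes, all of which preserve $\divh\overline V_0=0$.
\begin{itemize}
\item Adding a positive multiple of $(z-z_0)^2k$ makes the minimum unique and nondegenerate.
\item Adding a multiple of $zk^\perp$ makes $\pa_zV_0(x_0,z_0)$ a nonzero multiple of $k^\perp$.
\item Adding a multiple of a divergence free field on $\T^2$ which equals $(k^\perp\cdot(x-x_0))k$ near $x_0$ gives the second condition in \eqref{eq:generic}.
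\end{itemize}
No step affects the earlier ones, so density follows.

a) Let $\mathcal C_j$ be the set of data in $\HH^{s+r}$ which have a solution on $(0,1/j)$ with norm at most $j$ in $L^\infty H^s$. It is closed by the compactness statement after \eqref{eq:F}. Its interior points are regular. By density and Lemma \ref{le:crit} a) there are none, so $\bigcup_j\mathcal C_j$ is meagre.

b) Such an open set would contain a datum $V_0$ as above. Its smooth solution is unstable, which contradicts Lemma \ref{le:crit} b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $s\ge\max(3s_0,18r+81)$. Condition \eqref{eq:cond} is open, and it holds for $v_0=(z,z)$ with $\eta=\frac12$. So a) follows from Theorems \ref{th:wp} and \ref{th:ip} and Baire's theorem.

If $\nu_{11},\nu_{22}>0$, all data are regular by Lemma \ref{le:long}. Otherwise we may assume $\nu_{11}=0$, and we use the known unstable shear flows of the $2D$ problem, see \cite{Ren,HN}. Let $U(z)=\tanh(z/\rho)$. As $U$ is odd, $\int_{-h}^h(U+\I\gamma)^{-2}dz$ is real for $\gamma>0$, and it tends to $2h(1-\gamma^2)(1+\gamma^2)^{-2}$ as $\rho\to0$. For small $\rho$ it therefore vanishes at some $\gamma\in(\frac12,2)$. For the stationary solution $V=(U,0)$, the functions
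\[
\phi=e^{\lambda(\I x_1-\gamma t)}\big((U+\I\gamma)^{-2},0\big),\qquad q=-e^{\lambda(\I x_1-\gamma t)}(U+\I\gamma)^{-1}
\]
satisfy $\mathcal M\phi+\nabla q=0$ and $\overline\phi=0$. Multiplying them by $\chi(2\lambda^{1/9}t)$ shows that $V$ is unstable. By Lemma \ref{le:crit} a), the datum $(U,0)$ is not regular.
\end{proof}

\end{document}
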